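\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\allowdisplaybreaks

\begin{document}

\title[Blow-up for defocusing fractional wave equations]{On blow-up and global existence of solutions for defocusing fractional wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded domain of $\R^d$ and let $1<\alpha<2$. We study the Dirichlet problem for the real scalar equation $\partial_t^\alpha u-\Delta u+f(u)=0$, with a Caputo derivative and a nondecreasing $f$. For orders $\alpha\le1$ solutions stay bounded. We prove that this fails for every $\alpha\in(1,2)$. For each $b>1$ we give an explicit odd increasing $f$, with $f(u)/(|u|^{b-1}u)$ arbitrarily close to $1$, for which smooth data blow up in finite time in all large dimensions. We also locate the critical growth exponent $b_c$ for global existence. As $d\to\infty$, every limit point of $d(b_c-1)(1-\sin\frac{\pi\alpha}2)$ lies between $4$ and $25/4$.
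\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

Let $\Omega\subset\R^d$, $d\ge3$, be a bounded $\mathcal C^2$ domain, and let $\partial_t^\alpha$ be the Caputo derivative of order $\alpha\in(1,2)$. We study real solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_t^\alpha u-\Delta u+f(u)=0&&\text{in }(0,T)\times\Omega,\\
&u=0&&\text{on }(0,T)\times\partial\Omega,\\
&u(0)=u_0,\quad\partial_tu(0)=u_1&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $u_0,u_1\in\mathcal C_c^\infty(\Omega)$ and, for some $b>1$,
\begin{equation}\label{f}
f\in\mathcal C^1(\R),\qquad f(0)=0,\qquad|f'(u)|\le C_0|u|^{b-1}.
\end{equation}
We call $f$ \emph{defocusing} if it is nondecreasing. We ask whether the solutions of a defocusing problem are global, and how the answer depends on $\alpha$, $b$ and $d$.

\subsection{Physical motivations and known results}

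The linear part of \eqref{eq} models superdiffusion and waves in viscoelastic media with power-law memory \cite{Ma}. A defocusing term represents absorption or a restoring force. For $0<\alpha\le1$ the comparison principle gives global bounded solutions, whatever $b$ and $d$ are. For $1<\alpha<2$ the linear equation still smooths and dissipates \cite{SY}, but the comparison principle is lost.

Kian and Yamamoto \cite{KY} constructed local solutions under \eqref{f}, for $d=2,3$ and a range of $b$, and pointed out the difficulty of passing to global solutions. Continuation criteria in a general setting are given in \cite{AGKW1,AGKW2,AS}, and global solutions for small data in \cite{CCA,DEP}. The nonexistence results known to us, such as those of \cite{DEP,Zh}, concern positive sources like $|u|^b$. We know of no earlier blow-up result for a defocusing $f$.

The closest results concern the wave equation, $\alpha=2$, above the energy exponent $1+\frac4{d-2}$. Tao \cite{Ta} obtained blow-up for defocusing systems with a specially designed potential. For real scalar solutions and odd powers, blow-up was recently proved by Cadiot, Ionescu and Palasek \cite{CIP} (for instance for $b=3$, $d\ge9$) and by Shao, Wei and Zhang \cite{SWZ} (for $d\ge4$ and $b$ large). These works build a singular solution in a backward light cone and then use finite speed of propagation. Problem \eqref{eq} has no light cones. Moreover, its state is its whole past, while only $u_0$ and $u_1$ can be prescribed.

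\subsection{Main results}

Let $A$ be the operator $-\Delta$ with Dirichlet condition. With the Mittag-Leffler functions $E_{\alpha,\beta}$, put
\[
S_1(t)=E_{\alpha,1}(-t^\alpha A),\quad S_2(t)=tE_{\alpha,2}(-t^\alpha A),\quad S_3(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A),
\]
and $\G h(t)=\int_0^tS_3(t-t')h(t')\,dt'$. We use the integral formulation of \cite{KY}.

\begin{defn}
A solution of \eqref{eq} is a function $u\in\mathcal C([0,T)\times\overline\Omega)$ such that $u=S_1u_0+S_2u_1-\G f(u)$.
\end{defn}

There is a unique maximal solution (see Section 2). If its lifespan $T^*$ is finite, then $\limsup_{t\to T^*}\norm{u(t)}_{L^\infty}=\infty$. We say that \emph{$f$ produces blow-up in dimension $d$} if, in the unit ball $B$ of $\R^d$, there is a radial $u_0\in\mathcal C_c^\infty(B)$ such that the solution with data $(u_0,0)$ satisfies
\[
T^*<\infty\qquad\text{and}\qquad|u(t,x)|\le C|x|^{-\frac2{b-1}}\quad\text{for }t<T^*.
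\]
Such a solution is singular only at the origin.

\begin{thm}\label{t1}
Let $1<\alpha<2$ and $b>1$. There is $K_0=K_0(\alpha,b)$ such that, for all $K\ge K_0$, all $\delta>0$ and all odd $k\ge3$, the function
\begin{equation}\label{expl}
f(u)=|u|^{b-1}u\,\bigl(1+\delta\,|\sin(K\log|u|)|^k\bigr)
\end{equation}
produces blow-up in every sufficiently large dimension.
\end{thm}

This function is odd, and it is increasing when $\delta kK<b$. The next result treats $\mathcal C^\infty$ perturbations, and exponents of the same order as the energy exponent. Set
\[
\sigma=\sin\frac{\pi\alpha}2,\qquad
\theta_n=\Bigl(1+\frac{\sigma^{-2}-1}{\cosh^2(\frac\alpha2\log n)}\Bigr)^{-1/2},\qquad
\lambda_n=\frac4{1-\theta_n}.
\]

\begin{thm}\label{t2}
Let $1<\alpha<2$, $n\in\{2,3\}$ and $\lambda>\lambda_n$. There are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$ and $b=1+\frac\lambda{d-1}$, and let $f_0$ satisfy \eqref{f} with $C_0=2$. Then there is $g\in\mathcal C^\infty(\R)$, vanishing near $0$ and odd if $n=3$, such that
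\[
0\le g'(u)\le e^{-cd}|u|^{b-1}
\]
and $f_0+g$ produces blow-up in dimension $d$.
\end{thm}

One may take $f_0=0$ or $f_0=|u|^{b-1}u$. To show that these exponents are nearly optimal, we add a global existence result. Let
\[
d_\alpha=\min_{\alpha-1\le\beta\le1}\Bigl[(d-2)\Bigl(1-\cos\frac{\pi\beta}2\Bigr)+\frac{2(1-\beta)}\alpha\Bigr].
\]
The two endpoints give $d_\alpha\le d-2$ and $d_\alpha\le(d-2)(1-\sigma)+2$.

\begin{thm}\label{t3}
If $f$ is defocusing and satisfies \eqref{f} with $b<1+4/d_\alpha$, then every maximal solution of \eqref{eq} is global.
\end{thm}

Let $b_c(\alpha,d)$ be the supremum of the exponents $b$ for which all maximal solutions are global, for all $\Omega$ and all defocusing $f$ satisfying \eqref{f}.

\begin{cor}\label{c1}
For every $\alpha\in(1,2)$,
\[
\frac4{1-\sigma}\le\liminf_{d\to\infty}d\,(b_c-1)\le\limsup_{d\to\infty}d\,(b_c-1)\le\lambda_2\le\frac{25}{16}\cdot\frac4{1-\sigma}.
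\]
\end{cor}

For $\alpha=3/2$ both limits lie in $[13.65,16.09]$, whereas the energy exponent corresponds to $4$.

We now describe the method. In high dimension, incoming radial waves in a certain band of frequencies are amplified by a factor exponential in $d$, in spite of the dissipation. This band exists for every $\alpha>1$. We do not construct a blow-up profile. If there were no blow-up, a continuity argument would give global solutions for which $\sup|x|^{2/(b-1)}|u|$ has a prescribed small value. The source $f(u)$ would then have to be almost orthogonal to the amplified waves. We determine the shape of $u$ near a maximum point and show that it is not.

Several ingredients have older sources. The idea of exploiting freedom in the nonlinearity comes from \cite{Ta}, and rescaling at a maximum from \cite{GS}. The Gaussian test function used for Theorem \ref{t1} is of the type introduced by H\"ormander \cite{Ho} to prove nonsolvability. Theorem \ref{t3} combines Hardy's inequality with time multipliers for monotone maps, as in \cite{ZF}; see \cite{En,Gr} for related estimates for Volterra equations.

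The proofs use compactness and give no explicit dimension. They leave open blow-up for the exact power $|u|^{b-1}u$, blow-up for $d=3$, and the exact limit in Corollary \ref{c1}.

\subsection{Outline}

Section 2 collects linear estimates in a fixed dimension, and Section 3 treats radial solutions as $d\to\infty$. Section 4 contains the continuity argument. Theorems \ref{t1} and \ref{t2} are proved in Section 5, and Theorem \ref{t3} and Corollary \ref{c1} in Section 6.

\section{The linear equation}

In this section constants may depend on $d$. Fix $\vartheta\in(\pi/2,\pi/\alpha)$. In each closed subsector of $\re\tau>0$, the kernel of $e^{-\tau A}$ is bounded by $C|\tau|^{-d/2}e^{-c|x-x'|^2/|\tau|}$ \cite[Theorem 3.4.8]{Da}. Rotating the path in the Laplace formula for the resolvent gives
\begin{equation}\label{res}
|(z+A)^{-1}h|\le C\int_0^\infty e^{-c|z|\tau}e^{\tau\Delta}|h|\,d\tau,\qquad|\arg z|\le\alpha\vartheta.
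\end{equation}
Here $e^{\tau\Delta}$ is the heat semigroup of $\R^d$, and $h$ is extended by zero.

The Laplace transforms of $S_1,S_2,S_3$ are $p^{\alpha-1}$, $p^{\alpha-2}$ and $1$ times $(p^\alpha+A)^{-1}$. We invert them on the contour formed by an arc of $|p|=1/t$ and the rays $\arg p=\pm\vartheta$. A bound $C|p|^\rho$ for a transform then gives the bound $Ct^{-1-\rho}$, and a term independent of $p$ may be subtracted first. Since
\begin{equation}\label{rid}
(z+A)^{-1}-A^{-1}=-z(z+A)^{-1}A^{-1},
\end{equation}
we get, for the operator norms on $L^\infty(\Omega)$,
\begin{equation}\label{S}
\norm{S_1(t)}\le C\min(1,t^{-\alpha}),\quad\norm{S_2(t)}\le Ct,\quad\norm{S_3(t)}\le C\min(t^{\alpha-1},t^{-1-\alpha}).
\end{equation}
Thus $\G$ maps bounded functions to bounded continuous functions vanishing on $\partial\Omega$ and at $t=0$. Also $S_1u_0=u_0+\G\Delta u_0$.

For locally Lipschitz $f$, the contraction principle now gives the maximal solution and the blow-up alternative. By Gronwall's lemma, on compact subintervals of $[0,T^*)$ the solution persists and varies continuously under small changes of the data, and of $f$ in $\mathcal C^1_{\rm loc}$. Radial data in $B$ give radial solutions.

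\begin{lem}\label{tail}
Let $0<\gamma<d-2$ and $0<\kappa<\min(1,\gamma/2)$. Let $h$ be bounded, with $|h(t,x)|\le|x|^{-\gamma-2}$. Then $|\G h|\le C|x|^{-\gamma}$. If moreover $h(t')=0$ for $t'>t-L$, then $|\G h(t,x)|\le C|x|^{-\gamma}(|x|^2L^{-\alpha})^\kappa$.
\end{lem}

\begin{proof}
For $0<\beta<d$ we have $e^{\tau\Delta}|x|^{-\beta}\le C(|x|^2+\tau)^{-\beta/2}$. Let $|h_0|\le|x|^{-\gamma-2}$. Then \eqref{res} gives in turn
\[
|(z+A)^{-1}h_0|\le\frac{C}{|z||x|^{\gamma+2}},\quad|A^{-1}h_0|\le\frac C{|x|^{\gamma}},\quad|z(z+A)^{-1}A^{-1}h_0|\le\frac{C|z|^\kappa}{|x|^{\gamma-2\kappa}}.
\]
By \eqref{rid}, $|S_3(t)h_0|\le C|x|^{-\gamma-2}\min(t^{\alpha-1},|x|^{2+2\kappa}t^{-1-\alpha\kappa})$. We integrate this in $t$.
\end{proof}

\section{Radial estimates in high dimension}

In Sections 3--5 we take $\Omega=B$, $r=|x|$, and
\[
m=\tfrac{d-1}2\ \text{ large}.
\]
Constants are independent of $m$ unless we say otherwise. Functions are radial and are extended by zero to $t<0$. We write $\norm h_\beta=\sup_{t,r}r^\beta|h|$.

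Let $D^\alpha$ be the Fourier multiplier $(i\omega)^\alpha$ in time. Splitting the kernel $t_+^{1-\alpha}/\Gamma(2-\alpha)$ by a cutoff gives $D^\alpha v=\partial_t^2(k_1*v)+k_2*v$ with $k_1,k_2\in L^1(\R)$. Hence $D^\alpha$ acts on bounded functions in the sense of distributions, and it commutes with bounded pointwise limits. The Laplace transform shows that $(D^\alpha-\Delta)\G h=h$ on $\R\times B$.

\subsection{Rescaling}

Given a center $(t_0,r_0)$, define
\[
\mathcal Rw(t,s)=(1-s/m)^m\,w\bigl(t_0+(r_0/m)^{2/\alpha}t,\ r_0(1-s/m)\bigr).
\]
If $r_0\le2/3$, this is defined on the strip $|s|\le m/2$. If $(D^\alpha-\Delta)w=h$, then
\begin{equation}\label{Pm}
P_m\mathcal Rw=(r_0/m)^2\mathcal Rh,\qquad P_m=D^\alpha-\partial_s^2+\frac{m(m-1)}{(m-s)^2}.
\end{equation}
The limit operator is $P=D^\alpha-\partial_s^2+1$.

\begin{lem}\label{E}
There is $E$ with $E,\partial_sE\in L^1(\R^2)$ and the following property. Let $\eta=\eta(s)\in\mathcal C_c^\infty(\R)$, and let $v$ and $Pv$ be bounded on a strip containing $\R\times\operatorname{supp}\eta$. Then
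\[
\eta v=E*(\eta Pv+\eta''v)-2\,\partial_sE*(\eta'v).
\]
\end{lem}

\begin{proof}
For $|\arg p|\le\vartheta$ let $e_p(s)=e^{-\sqrt{1+p^\alpha}|s|}/(2\sqrt{1+p^\alpha})$. Then $\norm{e_p}_{W^{1,1}}\le C(1+|p|)^{-\alpha/2}$ and $e_p-e_0=-p^\alpha e_0*e_p$. So the inverse Laplace transform $E$ of $e_p$ satisfies $\norm{E(t)}_{W^{1,1}}\le C\min(t^{\alpha/2-1},t^{-1-\alpha})$. For $\psi\in\mathcal C_c^\infty(\R^2)$ we have $P\psi\in L^1$, and $E*P\psi=\psi$ by the Fourier transform. It remains to convolve the identity $P(\eta v)=\eta Pv+\eta''v-2\partial_s(\eta'v)$ with $E*\psi$.
\end{proof}

\begin{lem}\label{unif}
For bounded $h$ we have $\norm{\G h}_m\le Cm^{-2}\norm h_{m+2}$. The same holds on each interval $[0,T]$.
\end{lem}

\begin{proof}
The function $v=r^m\G h$ solves $(D^\alpha-\partial_r^2+m(m-1)r^{-2})v=r^mh$ and vanishes at $r=1$. Reflect $v$ and $r^mh$ oddly across $r=1$, and reflect the potential evenly. The equation persists, as one sees by mollifying in $t$. Around any point with $0<r_0<1$, pass to the variables $(t,s)$. For $|s|\le\sqrt m$ the potential becomes $1+O(m^{-1/2})$, and the source is $O(m^{-2}\norm h_{m+2})$. Lemma \ref{E}, with a cutoff of width $\sqrt m$, gives
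\[
\sup|v|\le Cm^{-2}\norm h_{m+2}+Cm^{-1/2}\sup|v|,
\]
and we absorb the last term. For $[0,T]$, replace $h$ by zero after time $T$.
\end{proof}

\subsection{The amplified frequencies}

Let $\mu(\omega)=\sqrt{1+(i\omega)^\alpha}$. For $\omega>0$ we have $2\re\mu\,\im\mu=\sigma\omega^\alpha$ and $\re(\mu^2)=1-\sqrt{1-\sigma^2}\,\omega^\alpha$. It follows that, for $\theta>0$, the difference $\re\mu(\omega)-\theta$ is a positive smooth multiple of
\[
\frac{\sigma^2}{4\theta^2}\,\omega^{2\alpha}-\sqrt{1-\sigma^2}\,\omega^\alpha+1-\theta^2 .
\]
For $\sigma<\theta<1$ this has two positive zeros $\omega_-<\omega_+$ and is negative exactly between them. From the sum and product of the roots,
\[
\cosh^2\Bigl(\frac\alpha2\log\frac{\omega_+}{\omega_-}\Bigr)=\frac{\sigma^{-2}-1}{\theta^{-2}-1}.
\]
Therefore
\begin{equation}\label{harm}
n\omega_-<\omega_+\quad\Longleftrightarrow\quad\theta>\theta_n.
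\end{equation}
For $\theta=1$ there is one positive zero $\omega_*$, with $\re\mu'(\omega_*)>0$, and $1-\re\mu(\omega)\ge c\omega^\alpha$ near $0$.

The local wave number for $P_m$ at $s=my$ is
\[
\mu(\omega,y)=\sqrt{(i\omega)^\alpha+(1-y)^{-2}}=(1-y)^{-1}\mu\bigl((1-y)^{2/\alpha}\omega\bigr).
\]
Let $H_\theta$ be a primitive of $\alpha(\re\mu(\omega)-\theta)/(2\omega)$. For real $s$ and $\omega>0$,
\begin{equation}\label{H}
\Bigl(1-\frac sm\Bigr)^{\theta m}e^{\int_0^s\re\mu(\omega,s'/m)\,ds'}=e^{m[H_\theta(\omega)-H_\theta((1-s/m)^{2/\alpha}\omega)]}.
\end{equation}

\begin{lem}\label{ode}
Let $\mathcal D$ be the convex hull of $[-\frac12,\frac12]$ and of the disc $|y|\le c_0$, with $c_0$ small. For $|\arg\omega|<c_0$ and $s\in m\mathcal D$, the equation
\[
Y''=\bigl((i\omega)^\alpha+m(m-1)(m-s)^{-2}\bigr)Y
\]
has solutions $Y^\pm=\exp(\pm\int_0^sq^\pm\,ds')$, holomorphic in $(\omega,s)$, with $|q^\pm-\mu(\omega,s/m)|\le C/m$.
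\end{lem}

\begin{proof}
Here $|\arg\mu|\le\pi/2-c$ and $|\mu|\ge c(1+|\omega|^{\alpha/2})$. Take the solution whose logarithmic derivative $q^+$ equals $\mu$ at $s=-m/2$. Then $e=q^+-\mu$ solves $e'=-(2\mu+e)e+O(1/m)$. The segments from $-m/2$ to points of $m\mathcal D$ are almost horizontal. Along them $|e|'\le-c|e|+C/m$ as long as $|e|\le c$. Hence $|e|\le C/m$. For $Y^-$ we start from $s=m/2$.
\end{proof}

For $\chi\in\mathcal C_c^\infty(0,\infty)$ set
\[
\Psi_m(t,s)=\int\chi(\omega)e^{-i\omega t}Y^+(\omega,s)\,d\omega,\qquad\Psi(t,s)=\int\chi(\omega)e^{-i\omega t+\mu(\omega)s}\,d\omega.
\]
The transpose of $P_m$ annihilates $\Psi_m$. So, if $v$ and $P_mv$ are bounded and $\eta\in\mathcal C_c^\infty(-m/2,m/2)$,
\begin{equation}\label{flux}
\iint\eta\Psi_m\,P_mv=-\iint v\,(\eta''\Psi_m+2\eta'\partial_s\Psi_m).
\end{equation}
For fixed $\chi$, we have $\Psi_m\to\Psi$ and $\partial_s\Psi_m\to\partial_s\Psi$ pointwise. Suppose that $\chi$ is supported in $|\omega-\omega_0|<\varsigma$, with $\varsigma$ small. Cauchy's estimates on discs of radius $\varsigma$ and two integrations by parts give
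\begin{equation}\label{Psi}
|\Psi_m|+|\partial_s\Psi_m|\le\frac{C_\chi}{1+t^2}\exp\Bigl(\int_0^s\re\mu(\omega_0,s'/m)\,ds'+C\varsigma|s|\Bigr).
\end{equation}

The next lemma says that a source with a moderate response cannot excite an amplified frequency.

\begin{lem}\label{orth}
Let $\sigma<\theta<1$ and $\omega_-<\omega_0<\omega_+$. There are $\nu,c_*,\varsigma>0$ such that the following holds along any sequence $m\to\infty$. Let $e^{-c_*m}\le\eps\to0$. Suppose that $P_mw_m=F_m+V_mw_m$ for $|s|\le m/2$, where
\[
|V_m|\le C\eps,\qquad|F_m|\le Ce^{-s}\mathbf 1_{s\ge0},\qquad|w_m|\le C\min(1,\eps^{-1-\nu}e^{-\theta s}).
\]
If $F_m\to F$ almost everywhere, then $\iint\Psi F=0$ for all $\chi$ supported in $|\omega-\omega_0|<\varsigma$.
\end{lem}

\begin{proof}
Fix $\theta'\in(\re\mu(\omega_0),\theta)$ and $\nu\in(0,1)$ with $(1+\nu)\theta'<\theta$. For small $\ell$ and $\varsigma$, the exponential in \eqref{Psi} is at most $e^{\theta's}$ on $[0,2\ell m]$, and at most $e^{cs}$ on $[-2\ell m,0]$. Put $c_*=(\theta-\theta')\ell/4$. Apply \eqref{flux} with $\eta=1$ for $|s|\le\ell m$ and $\eta=0$ for $|s|\ge\ell m+1$. The right side is $O(e^{-c\ell m}+\eps^{-2}e^{-4c_*m})$, which tends to zero. The term containing $V_m$ is at most
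\[
C\eps+C\eps\int_0^\infty e^{\theta's}\min(1,\eps^{-1-\nu}e^{-\theta s})\,ds\le C\eps^{1-(1+\nu)\theta'/\theta}\to0.
\]
Since $\theta'<1$, dominated convergence applies to the term containing $F_m$.
\end{proof}

\section{A criterion for blow-up}

This section reduces blow-up to the nonexistence of certain global solutions. Fix $C_0$, and fix $\theta,\omega_0,\nu,c_*$ as in Lemma \ref{orth}. For each $m$, let $b$, $\eps$ and $N$ satisfy
\[
\gamma:=\frac2{b-1}\le(1-\theta)m,\qquad e^{-c_*m}\le\eps\le m^{-\log m},\qquad N^{b-1}=m^2\eps .
\]
Let $\mathcal F$ be a compact subset of $\mathcal C^1_{\rm loc}(\R)$ whose elements satisfy \eqref{f}. Fix a real $\phi\in\mathcal C_c^\infty(0,1)$, $\phi\ne0$. For $a\ge0$ and $f\in\mathcal F$, let $u_{a,f}$ be the maximal solution with data
\[
u_0=a\,\phi\bigl(m(1-2r)\bigr),\qquad u_1=0.
\]
If $\norm u_\gamma,\norm{\tilde u}_\gamma\le N$, then $f(\tilde u)-f(u)=V(\tilde u-u)$ with $|V|\le C_0m^2\eps r^{-2}$. For such $V$ and large $m$, Lemma \ref{unif} gives
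\begin{equation}\label{half}
\norm{\G(Vw)}_m\le\tfrac12\norm w_m .
\end{equation}

\begin{defn}
We call $a$ \emph{critical} if $u_{a,f}$ is global for all $f\in\mathcal F$ and $\sup_{f\in\mathcal F}\norm{u_{a,f}}_\gamma=N$.
\end{defn}

\begin{lem}\label{crit}
Let $m$ be large. If no $a$ is critical, then some $f\in\mathcal F$ produces blow-up.
\end{lem}

\begin{proof}
In this proof constants may depend on $m$.

\textbf{First step: late times.} We find $T_1$, independent of $a$, $f$ and $T$, such that for $u=u_{a,f}$
\begin{equation}\label{late}
r^\gamma|u|\le N\text{ on }[0,T]\quad\Longrightarrow\quad r^\gamma|u|\le N/2\text{ on }[T_1,T].
\end{equation}
Let $N_1\le N/2$, $L\ge1$ and $J\in\mathbb N$ be chosen below. Put $t_0=L$ and $t_{l+1}=t_l+JL\,2^{-2l/\alpha}$. We prove by induction that $r^\gamma|u|\le N_1$ for $r\ge2^{-l}$ and $t_l\le t\le T$. This is trivial for $l=0$. Assume it for $l$, put $\rho=2^{-l}$, and define for $t\ge t_l$
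\[
Q(t)=\sup\{\rho^{\gamma-m}r^m|u(t',r)|:\ t\le t'\le T,\ r\le\rho\}\le N .
\]
Split $f(u)$ into its part before time $t$, its later part in $r>\rho$, and its later part in $r\le\rho$. Apply Lemma \ref{tail} to the first two parts and \eqref{half} to the third. Also, $\norm{u_0}_{L^\infty}\le4^\gamma N$, so $|S_1(t')u_0|\le CL^{-\alpha}$ for $t'\ge L$ by \eqref{S}. We obtain
\[
Q(t+L\rho^{2/\alpha})\le\tfrac12Q(t)+C(L^{-\alpha\kappa}+N_1^b).
\]
Hence $Q(t_{l+1})\le2^{-J}N+2C(L^{-\alpha\kappa}+N_1^b)$. Since $b>1$, we can take $N_1$ small, and then $J$ and $L$ large, so that this is at most $2^{-m}N_1$. The claim for $l+1$ follows. Thus \eqref{late} holds with $T_1=\lim t_l<\infty$.

\textbf{Second step: continuity in $a$.} Let $I$ be the set of $a\ge0$ such that, for all $f\in\mathcal F$, we have $r^\gamma|u_{a,f}|\le N$ throughout the lifespan. It is bounded, it contains $0$, and it is closed by continuous dependence.

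Suppose that no $f$ produces blow-up, and let $a\in I$. Then all the $u_{a,f}$ are global. As $a$ is not critical, $\sup_f\norm{u_{a,f}}_\gamma<N$. By compactness of $\mathcal F$, for $a'$ near $a$ all the $u_{a',f}$ exist on $[0,T_1]$ and satisfy $r^\gamma|u_{a',f}|<N$ there. By \eqref{late}, there is no first later time at which the value $N$ is reached. So $I$ is also open in $[0,\infty)$, which is impossible.
\end{proof}

Next we show that at a critical amplitude the data are much smaller than the solution. For $u=u_{a,f}$ put $u^\circ=u-u_0\mathbf 1_{t\ge0}=\G(\Delta u_0-f(u))$.

\begin{lem}\label{data}
Let $m$ be large, $a$ critical and $u=u_{a,f}$. Then $r^\gamma|u|\le C\eps N$ for $r\ge1/2$, and
\begin{equation}\label{small}
|u_0|+m^{-2}r^2|\Delta u_0|\le C\eps^{1+\nu}Nr^{-\gamma}.
\end{equation}
Consequently, for any center with $r_0\le2/3$, the function $v=\mathcal Ru^\circ/(Nr_0^{-\gamma})$ satisfies
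\begin{equation}\label{v}
|v|\le(1+C\eps)(1-s/m)^{m-\gamma},\qquad|P_mv|\le C\eps(1-s/m)^{m-\gamma},\qquad|s|\le m/2.
\end{equation}
\end{lem}

\begin{proof}
The left side of \eqref{small} is at most $Ca$ and vanishes for $r\ge1/2$. Write $f(u)=Vu$. Lemma \ref{unif} and \eqref{half}, applied on finite time intervals, give $\norm{u^\circ}_m\le Ca2^{-m}$. All the assertions therefore follow once we know that $a2^{-\gamma}\le\eps^{1+\nu}N$.

Suppose that this fails along a sequence $m\to\infty$. Take the center $(0,1/2)$ and $w_m=\mathcal Ru^\circ/a$. Since $\norm{u^\circ}_\gamma\le2N$, Lemma \ref{orth} applies, with $F=\mathbf 1_{t>0}\,e^{-s}(\phi''-2\phi')$. It gives
\[
0=\iint\Psi F=\int\chi(\omega)(i\omega)^{\alpha-1}\int\phi(s)e^{(\mu(\omega)-1)s}\,ds\,d\omega
\]
for all $\chi$ supported near $\omega_0$. The entire function $\zeta\mapsto\int\phi(s)e^{\zeta s}ds$ then vanishes on an arc. This contradicts $\phi\ne0$.
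\end{proof}

\section{Blow-up solutions of \eqref{eq}}

By Lemma \ref{crit}, it is enough to exclude critical amplitudes for large $m$. In both proofs we assume that they exist along a sequence $m\to\infty$, and we pass to subsequences freely. We choose $u=u_{a,f}$ and a center $(t_0,r_0)$, depending on $m$, such that
\begin{equation}\label{max}
|u(t_0,r_0)|\ge(1-1/m)M,\qquad M=Nr_0^{-\gamma}.
\end{equation}
By Lemma \ref{data}, $r_0<1/2$.

\subsection{Proof of Theorem \ref{t1}}

Here $\gamma$ is fixed, $\mathcal F$ consists of the function \eqref{expl}, and $\eps=m^{-\log m}$. Any $\theta$ and $\omega_0$ as in Lemma \ref{orth} will do. Since $f$ is odd, we may assume $u(t_0,r_0)>0$. We call a quantity \emph{negligible} if it is $O(m^{-j})$ for every $j$. Put
\[
\varpi(s)=(1-s/m)^m,\qquad T_m=m^{1/\alpha},
\]
so that $\sqrt m\ll T_m\ll m$. For $|x|\le1/4$ define
\[
U(\tau,x)=M^{-1}u^\circ\bigl(t_0+(r_0^2/m)^{1/\alpha}\tau,\ r_0e^x\bigr).
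\]
Then $|U|\le(1+C\eps)e^{-\gamma x}$, $U(0,0)\to1$, and
\begin{equation}\label{core}
m^{-1}U_{xx}+(2-m^{-1})U_x-e^{2x}D^\alpha U=O(m\eps).
\end{equation}

\textbf{First step: high frequencies are negligible.} Let $v$ be as in \eqref{v}, for any center of radius at most $2/3$. Take a smooth $\zeta(\omega)$ equal to $0$ for $\omega\le\omega_*$ and to $1$ for $\omega\ge\omega_*+1/m$, with $|\zeta^{(j)}|\le Cm^j$. The function
\[
\Gamma(\omega,s)=\frac{\mathbf 1_{s>0}\,Y^-+(\zeta(\omega)-\mathbf 1_{s>0})\,Y^+}{q^+(\omega,0)+q^-(\omega,0)}
\]
is a Green function with pole $s=0$ for the equation of Lemma \ref{ode}. Fix $\chi\in\mathcal C_c^\infty(0,\infty)$. For $\Lambda\ge1/m$ put $G=\frac1{2\pi}\int\chi(\omega/\Lambda)e^{-i\omega t}\,\Gamma\,d\omega$. Take $\eta=1$ for $|s|\le m/8$ and $\eta=0$ for $|s|\ge m/4$. As in \eqref{flux},
\begin{equation}\label{green}
\chi(-i\partial_t/\Lambda)v\,(0,0)=\iint\eta G\,P_mv+\iint v\,(\eta''G+2\eta'\partial_sG).
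\end{equation}

The function $H_1$ decreases on $(0,\omega_*)$ and increases afterwards. The coefficient of $Y^+$ vanishes unless $s>0$ and $\omega\le\omega_*+1/m$, or $s<0$ and $\omega\ge\omega_*$. So \eqref{H} gives
\[
(|\Gamma|+|\partial_s\Gamma|)\,\varpi\le\begin{cases}C,&|s|\le m/4,\\ Ce^{-cm\min(1,\omega^\alpha)},&m/8\le|s|\le m/4.\end{cases}
\]
For bounded $\omega$, Cauchy's estimates for $Y^\pm$ and $q^\pm$ on discs of radius $c/m$ show that two $\omega$-derivatives cost at most a factor $Cm^2$. For large $|\omega|$, the left side is at most $Ce^{-c|\omega|^{\alpha/2}|s|}$ in the whole sector $|\arg\omega|<c_0$, and we use discs of radius $c|\omega|$. These bounds control $G$ and $\partial_sG$ in $L^1(dt)$. By \eqref{v}, the modulus of \eqref{green} is therefore at most
\[
Cm^3\bigl(\eps+e^{-cm\min(1,\Lambda^\alpha)}\bigr)\min(1,\Lambda^{-\alpha/2}).
\]
As $\alpha>1$, the sum over dyadic $\Lambda\ge c\,T_m^{-1}\log m$ is negligible. Negative frequencies follow by conjugation.

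The frequency $\omega$ at radius $r_0e^x$ corresponds to the $\tau$-frequency $T_me^{-2x/\alpha}\omega$. Hence $U$ differs by a uniformly negligible function from its smooth frequency truncation $U^\flat$ at $\tau$-frequency $\log m$.

\textbf{Second step: a smooth approximation.} On bounded functions with spectrum in $[-2\log m,2\log m]$, the operator $D^\alpha$ has norm at most $C(\log m)^\alpha$. The function $U^\flat$ solves the truncated equation \eqref{core}. Subtract from it the solution of the same equation with zero Cauchy data at $x=-1/4$. By Gronwall's lemma, that solution is $O(m\eps\,e^{C(\log m)^\alpha})$, which is negligible because $\alpha<2$. We obtain a function $W_m$, with the same bound on its spectrum, such that $U-W_m$ is negligible and
\[
(m^{-1}\partial_x+2-m^{-1})\,\partial_xW_m=e^{2x}D^\alpha W_m .
\]
For each $\tau$, the mean value theorem bounds $\partial_xW_m$ at some point near the left endpoint, and we integrate the equation to the right from there. We repeat this with the differentiated equations. It follows that every derivative of $W_m$ is bounded by a power of $\log m$, uniformly in $\tau$ and locally uniformly in $|x|<1/4$. Therefore $2\partial_xW_m-e^{2x}D^\alpha W_m=O(m^{-1/2})$, with all derivatives.

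Now $\re(i\omega)^\alpha=-c|\omega|^\alpha$. So for $\xi>0$ the operator $e^{\xi D^\alpha}$ is convolution with a dilate of one kernel, all of whose derivatives are integrable. Duhamel's formula in the direction of increasing $x$ shows that the derivatives of $W_m$ are in fact bounded independently of $m$. Thus $W_m\to W$ in $\mathcal C^\infty_{\rm loc}$, where
\begin{equation}\label{W}
2W_x=e^{2x}D^\alpha W,\qquad|W|\le e^{-\gamma x},\qquad W(0,0)=1.
\end{equation}
The bounds on the derivatives of $W$ depend only on $\alpha$ and $\gamma$. The solutions of \eqref{W} with these bounds form a compact set.

\textbf{Third step: the maximum is nondegenerate in time.} At the origin, $e^{\gamma x}W$ is maximal, so $W_\tau=0$ and $W_x=-\gamma$. Suppose that $W_{\tau\tau}=0$ there. Since the Hessian of $e^{\gamma x}W$ is semidefinite, also $W_{\tau x}=0$. We use Marchaud's formula
\[
D^\alpha\psi(0)=c_\alpha\int_0^\infty\frac{\psi(-\tau)-\psi(0)+\tau\psi'(0)}{\tau^{1+\alpha}}\,d\tau,\qquad c_\alpha>0.
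\]
Applying it to $W_\tau$ and integrating by parts, we get
\[
0=2W_{\tau x}(0,0)=c_\alpha(1+\alpha)\int_0^\infty\frac{1-W(-\tau,0)}{\tau^{2+\alpha}}\,d\tau .
\]
Hence $W(\tau,0)=1$ for $\tau\le0$. But then $-2\gamma=D^\alpha W(0,0)=0$, which is false. So $W_{\tau\tau}(0,0)<0$.

The map $(W,W_\tau)$ is therefore a local diffeomorphism at the origin, uniformly over our compact set. So there is $K_0=K_0(\alpha,b)$ such that every value in $[e^{-\pi/K_0},1]$ is taken by $W$ at a point with $|x|<1/8$ where
\[
W_\tau=0,\qquad W_{\tau\tau}<0,\qquad W_x<0 .
\]
For $K\ge K_0$, choose $M_1\in e^{\pi\mathbb Z/K}$ such that $M_1/M$ lies in this interval. Then $f(M_1u)=M_1^bf(u)$. Write $\mu(\omega_*)=1+i\xi_*$, where $\xi_*>0$. Since $T_m/m\to0$, the inverse function theorem gives points, converging to a point as above, at which
\[
W_m=\frac{M_1}M,\qquad e^{2x/\alpha}\,\partial_\tau W_m=\frac{\omega_*T_m}{\xi_*m}\,\partial_xW_m .
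\]

We take this point as the new center for the variables $(t,s)$. For $(t/T_m,s/m)$ in a fixed small rectangle around $0$, we then have, up to a negligible error,
\begin{equation}\label{level}
\frac u{M_1}=1+\frac{s-X(t)}m\,B_m\Bigl(\frac t{T_m},\frac sm\Bigr),\qquad X(t)=mX_m\Bigl(\frac t{T_m}\Bigr).
\end{equation}
Here $B_m$ and $X_m$ are bounded in $\mathcal C^\infty$, $B_m\ge c$, $X_m''\ge c$, and
\begin{equation}\label{reson}
X(0)=0,\qquad X'(0)=\omega_*/\xi_* .
\end{equation}

\textbf{Fourth step: the level curve excites an amplified wave.} In the definition of $\Psi_m$ take $\chi(\omega)=\sqrt m\,\chi_0(\sqrt m(\omega-\omega_*))$, where $\chi_0\in\mathcal C_c^\infty(-1,1)$ and $\int\chi_0=1$. Let $\omega=\omega_*+\omega'/\sqrt m$ and $s=\sqrt m\,s'$, with complex $|\omega'|\le2$ and $|s'|\le c_1\sqrt m$. Lemma \ref{ode} and Taylor's formula give
\[
\varpi\,Y^+=\exp\Bigl(i\xi_*s+\mu'(\omega_*)\omega's'-q_*s'^2+O\bigl(m^{-1/2}(1+|s'|^3)\bigr)\Bigr),
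\]
where $\re q_*=\omega_*\re\mu'(\omega_*)/\alpha>0$. For small $c_1$, Cauchy's estimates then yield
\[
\varpi\Psi_m=e^{i(\xi_*s-\omega_*t)}\,a_m(t/\sqrt m,s/\sqrt m),\qquad|s|\le c_1m/2.
\]
Here $a_m(0,0)=1$, and each derivative of $a_m(t',s')$ is $O((1+|t'|)^{-j}e^{-cs'^2})$ for every $j$.

Apply \eqref{flux} to $v=\mathcal Ru^\circ/M_1$, with a cutoff at $|s|\approx c_1m/2$. The right side is $O(e^{-cm})$. By \eqref{Pm} and \eqref{small},
\[
P_mv=-\eps_1\varpi\,\bigl(f(u/M_1)+O(\eps^\nu)\bigr),
\]
with $\eps_1$ comparable to $\eps$. Hence the integral
\[
\iint\eta\,e^{i(\xi_*s-\omega_*t)}\,a_m\,f(u/M_1)\,ds\,dt
\]
is negligible. With negligible error we may cut off smoothly to the rectangle and insert \eqref{level}.

Near $u=1$ we have $f(u)=f_1(u)+(u-1)_+^kf_2(u)$, with $f_1,f_2$ smooth and $f_2(1)=2\delta K^k$. The contribution of $f_1$ is negligible, because each integration by parts in $s$ gains $m^{-1/2}$. It follows that
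\[
I_m=\iint e^{i(\xi_*s-\omega_*t)}\,(s-X(t))_+^k\;\tilde a_m(t/\sqrt m,s/\sqrt m)\,ds\,dt
\]
is negligible, where $\tilde a_m$ is bounded in the Schwartz class, $|\tilde a_m(0,0)|\ge c$, and the integrand is supported in the rectangle.

We now evaluate $I_m$. Integrating by parts in $s$ a large fixed number of times, we get
\[
I_m=\int e^{i\varphi(t)}A_m\bigl(t/\sqrt m,X(t)/\sqrt m\bigr)\,dt+o(1),\qquad\varphi=\xi_*X-\omega_*t,
\]
where $A_m=k!\,(i/\xi_*)^{k+1}\tilde a_m+O(m^{-1/2})$ in the Schwartz class. Put $t=T_mz/\sqrt m$. By \eqref{reson}, $\varphi$ and $\partial_z\varphi$ vanish at $0$, and $\partial_z^2\varphi=\xi_*X_m''(z/\sqrt m)\ge c$. The amplitude converges, locally uniformly in $z$, to a nonzero constant. Its total variation is bounded, because $X$ is convex and $A_m$ is bounded in the Schwartz class. So the region $|z|\ge R$ contributes $O(1/R)$ to the $z$-integral, by one integration by parts.

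Therefore $\sqrt m\,I_m/T_m$ converges to a nonzero multiple of a Fresnel integral $\int_\R e^{icz^2}dz$. Thus $|I_m|\to\infty$, and this contradiction proves Theorem \ref{t1}.\qed

\subsection{Proof of Theorem \ref{t2}}

Take $\theta=1-4/\lambda\in(\theta_n,1)$, so that $\gamma=(1-\theta)m$. By \eqref{harm} we may take $\omega_0=n\omega_-$. Let $\eps=e^{-c_*m}$. Write $\mu(\omega_-)=\theta+i\xi_-$ and
\[
\zeta=\frac{1-\mu(\omega_0)+in\xi_-}{1-\theta},\qquad\text{so that }\re\zeta>1.
\]
Choose $j\in\mathcal C^\infty[0,\infty)$ with $j(0)=0$, $0\le j'\le1$, and $j'\not\equiv0$ supported in a subinterval of $(1,2)$. If this subinterval is short enough, then
\begin{equation}\label{mellin}
\int_0^\infty j(u)u^{-\zeta-1}\,du=\zeta^{-1}\int j'(u)u^{-\zeta}\,du\ne0.
\end{equation}
Extend $j$ to $u<0$ by zero if $n=2$, and as an odd function if $n=3$. Let $\mathcal F$ be the compact family
\[
f(u)=f_0(u)+\eps^\nu\sum_{l\ge0}e_l\,M_l^b\,j(u/M_l),\qquad M_l=2^lN,\quad e_l\in\{0,1\}.
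\]
Each $g=f-f_0$ has the properties stated in the theorem, with $c=c_*\nu/3$.

\textbf{First step: two plane waves.} Let $v_m=\mathcal Ru^\circ/M$, with the center \eqref{max}. By \eqref{v} and Lemma \ref{E}, the $v_m$ are locally equicontinuous. They converge locally uniformly to a function $v$ with
\[
Pv=0,\qquad|v|\le e^{-\theta s},\qquad|v(0,0)|=1.
\]
We use Wiener's theorem: if $\psi\in L^1$, $h\in L^\infty$ and $\psi*h=0$, then $\hat\psi$ vanishes on the support of $\hat h$ \cite[Theorem 9.3]{Ru}. Apply it to $h=e^{\theta s}v$, with $\psi$ the image of a test function under $D^\alpha-(\partial_s-\theta)^2+1$. It shows that $\hat h(\omega,\xi)$ is supported where $\mu(\omega)=\theta-i\xi$. This set has four points, so the bounded function $h$ is a trigonometric polynomial. Thus
\[
v=\re\sum_\pm a_\pm e^{i\omega_\pm t-\mu(\omega_\pm)s}.
\]

\textbf{Second step: $a_+=0$.} Take $\chi$ supported near $\omega_+$, with $\chi(\omega_+)=1$. Let $\eta$ rise from $0$ to $1$ on $[0,1]$ and return to $0$ on $[m/4-1,m/4]$. Since $\omega_+>2\omega_-$, the frequency $(1-s/m)^{2/\alpha}\omega_+$ stays in $(\omega_-,\omega_+]$, where $H_\theta$ strictly decreases. So at $\omega=\omega_+$ the quantity \eqref{H} is at most $1$, and it is at most $e^{-cm}$ near $s=m/4$.

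By \eqref{Psi} and \eqref{v}, if the support of $\chi$ is small enough, the left side of \eqref{flux} and the term at $s\approx m/4$ both tend to zero. The term on $[0,1]$ then gives $2\pi a_+\mu(\omega_+)=0$. So $a_+=0$, and in the variables $(t,s)$
\[
u/M\to U=\pm e^{(1-\theta)s}\cos(\omega_-t-\xi_-s).
\]

\textbf{Third step: changing one digit.} Choose $l$ with $M\le M_l<2M$. We may assume that $M_l/M\to\rho\in[1,2]$. Let $\tilde f\in\mathcal F$ be obtained from $f$ by changing $e_l$, and let $\tilde u=u_{a,\tilde f}$. Since $a$ is critical, $\norm{\tilde u}_\gamma\le N$ as well. The difference $w=\tilde u-u$ satisfies
\[
w=-\G(Vw)\pm\eps^\nu M_l^b\,\G\bigl(j(u/M_l)\bigr),
\]
with $V$ as in \eqref{half}. The function $j(u/M_l)$ is bounded, and it vanishes for $r\ge r_0$ because $|u|\le M$ there. Also $M^{b-1}r_0^2=m^2\eps$. Lemma \ref{unif} and \eqref{half} therefore give $\norm w_m\le C\eps^{1+\nu}Mr_0^m$. Moreover $\norm w_\gamma\le2N$.

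Thus $w_m=\mathcal Rw/(\eps^{1+\nu}M)$ satisfies the hypotheses of Lemma \ref{orth}, with $F=\pm\rho\,e^{-s}j(U/\rho)$. Choose $\chi$ so as to select the harmonic $n\omega_-$ of this time-periodic function. After translations in $s$ and in the phase, the lemma gives
\[
\int_\R\int_{-\pi}^{\pi}j\bigl(e^{(1-\theta)s}\cos\varphi\bigr)\,e^{-in\varphi}\,e^{-\zeta(1-\theta)s}\,d\varphi\,ds=0 .
\]
The part where $\cos\varphi<0$ is zero if $n=2$, and it equals the other part if $n=3$. Integrating first in $s$, we see that the left side is a nonzero multiple of the product of \eqref{mellin} and
\[
\int_{-\pi/2}^{\pi/2}(\cos\varphi)^\zeta e^{-in\varphi}\,d\varphi=\frac{\pi\,\Gamma(\zeta+1)}{2^\zeta\,\Gamma(1+\frac{\zeta+n}2)\,\Gamma(1+\frac{\zeta-n}2)},
\]
where $\Gamma$ now denotes Euler's function. This number is not zero, since $\re\zeta>1$ and $n\le3$. The contradiction proves Theorem \ref{t2}.\qed

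\section{Global solutions of \eqref{eq}}

We return to a general domain and a fixed dimension.

\textbf{Proof of Theorem \ref{t3}.} Replace $f$ by the continuous function that equals $f$ on $[-R,R]$ and is constant on each side. The solution is then global and grows at most linearly, by \eqref{S}. It suffices to bound it on each $[0,T]$ independently of $R$.

\textbf{First step: a weighted estimate.} Let $v=u-u_0$ and $h=f(u)-f(u_0)$, both extended by zero to $t<0$. For $p=1+i\omega$, their Laplace transforms satisfy
\begin{equation}\label{lap}
(p^\alpha+A)\hat v+\hat h=p^{\alpha-2}u_1+p^{-1}(\Delta u_0-f(u_0)).
\end{equation}
Fix $\beta\in(\alpha-1,1)$, $0<s<(d-2)\cos\frac{\pi\beta}2$ and $x_0\in\Omega$. Put $r=|x-x_0|$, and let $\langle\cdot,\cdot\rangle$ and $\norm\cdot$ refer to $L^2(\Omega,r^{-s}dx)$. Constants below do not depend on $x_0$ or $R$. We take the product of \eqref{lap} with $p^\beta\hat v$ and examine each term.

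Since $\alpha-\beta<1$, we have $\re(p^\alpha\overline{p^\beta})\ge c|p|^{\alpha+\beta}$.

Next let $\psi=r^{-s/2}\hat v$, $Z=\norm{\psi/r}_{L^2}$ and $Z_1=\norm{\partial_r\psi+\frac{d-2}{2r}\psi}_{L^2}$. Integration by parts gives
\[
\langle A\hat v,\hat v\rangle=\norm{\nabla\psi}_{L^2}^2-\frac{s^2}4Z^2-is\im\int\frac{\overline\psi\,\partial_r\psi}r\,dx .
\]
By Hardy's identity $\norm{\partial_r\psi}_{L^2}^2=Z_1^2+\frac{(d-2)^2}4Z^2$, the real part is at least $Z_1^2+\frac{(d-2)^2-s^2}4Z^2$. The imaginary part has modulus at most $sZZ_1$. As $|\arg p^\beta|\le\pi\beta/2$, our choice of $s$ yields $\re\langle A\hat v,p^\beta\hat v\rangle\ge c|p|^\beta\norm{\hat v/r}^2$.

For the nonlinear term, put $\Phi(x,\xi)=\int_0^\xi(f(u_0+\xi')-f(u_0))\,d\xi'$. This function is nonnegative and convex in $\xi$. So for $\tau>0$
\[
\int e^{-2t}h(t)\bigl(v(t)-v(t-\tau)\bigr)\,dt\ge(1-e^{-2\tau})\int e^{-2t}\Phi(x,v(t))\,dt\ge0 .
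\]
Now $p^\beta=c\int_0^\infty(1-e^{-p\tau})\tau^{-1-\beta}d\tau$ with $c>0$. By Plancherel's theorem, $\re\int\langle\hat h,p^\beta\hat v\rangle\,d\omega\ge0$. These integrals converge absolutely. Indeed, $r^{-s}$ is superharmonic, so $e^{\tau\Delta}$ is a contraction for $\norm\cdot$. Then \eqref{res} and \eqref{lap} give $|p|^\beta\norm{\hat v}\le C(\norm{\hat h}+|p|^{\beta-2})$, which lies in $L^2(d\omega)$.

After Young's inequality, the right side of \eqref{lap} contributes $C|p|^{\alpha+\beta-4}$, which is integrable. We conclude that
\[
\int\bigl(|p|^{\alpha+\beta}\norm{\hat v}^2+|p|^\beta\norm{\hat v/r}^2\bigr)\,d\omega\le C .
\]
Let $0<\kappa<(\alpha+\beta-1)/\alpha$. The last bound controls $\int|p|^{(1-\kappa)\alpha+\beta}\norm{r^{-\kappa}\hat v}^2d\omega$, where the exponent of $|p|$ exceeds $1$. Laplace inversion and the Cauchy--Schwarz inequality give
\[
\int_\Omega|v(t,x)|^2\,|x-x_0|^{-s-2\kappa}\,dx\le Ce^{2t}.
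\]
Put $d'=d-s-2\kappa$. We can choose $\beta,s,\kappa$ so that $d'$ is as close to $d_\alpha$ as we wish, and hence $(b-1)d'<4$. The heat kernel is at most $C\tau^{-d'/2}|x-x_0|^{d'-d}$, so
\[
\norm{e^{-\tau A}v(t)}_{L^\infty}\le C_T\,\tau^{-d'/4},\qquad t\le T,\ \tau>0.
\]

\textbf{Second step: the uniform bound.} For $0<\eta<1$, in the operator norm of $L^\infty$,
\[
\norm{(1-e^{-\tau A})(z+A)^{-1}}\le C\min(\tau,|z|^{-1})\le C\tau^{1-\eta}|z|^{-\eta}.
\]
Hence $(1-e^{-\tau A})S_3(t)$ has norm at most $C\tau^{1-\eta}t^{\alpha\eta-1}$. Let $M=1+\sup_{t\le T}\norm{v(t)}_{L^\infty}$. Since $v=S_2u_1+\G(\Delta u_0-f(u))$, we get
\[
M\le C_T\bigl(1+\tau^{-d'/4}+\tau^{1-\eta}M^b\bigr).
\]
Choose $\tau$ so that $C_T\tau^{1-\eta}M^b=M/2$. Then $M\le C_T'M^{(b-1)d'/(4-4\eta)}$. For small $\eta$ the exponent is less than $1$, so $M$ is bounded independently of $R$.\qed

\textbf{Proof of Corollary \ref{c1}.} The first inequality follows from Theorem \ref{t3} and $d_\alpha\le(d-2)(1-\sigma)+2$. For the bound by $\lambda_2$, apply Theorem \ref{t2} with $n=2$ and $f_0=0$. The resulting $f$ is defocusing. It vanishes near $0$, so it also satisfies \eqref{f} for every larger exponent. Finally, $x\mapsto1-(1+x)^{-1/2}$ is concave and vanishes at $0$. Hence $1-\theta_2\ge(1-\sigma)/\cosh^2(\frac\alpha2\log2)\ge\frac{16}{25}(1-\sigma)$.\qed

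\end{document}
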